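# A sublinear-time Monte Carlo algorithm for site or bond percolation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe an algorithm that estimates the spanning probability, wrapping probabilities and macroscopic cluster sizes of a two-dimensional percolation system, for every occupation probability at once, in asymptotically less time than it takes to generate one configuration. For site or bond percolation on a square lattice of $N$ sites, we prove that it reaches accuracy $\epsilon$ in time $N^{1-c}\epsilon^{-2}$, up to logarithms, for some $c>0$. For site percolation on the triangular lattice the time is $N^{3/4+o(1)}\epsilon^{-2}$, compared with $N\epsilon^{-2}$ for the Newman–Ziff algorithm and $N^{7/8+o(1)}\epsilon^{-2}$ for hull walks. We also show that the exponent $\frac34$ is optimal for the spanning probability among algorithms that work by sampling site states.

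## I. INTRODUCTION

In percolation, the sites or bonds of a lattice are occupied independently with probability $p$, and one studies the clusters they form. Few properties of large finite systems are known exactly, so much of the subject rests on simulation. The basic task is to find the mean $Q(p)$ of an observable, as a function of $p$, on a lattice of $N=L\times L$ sites.

The standard method, still in use today [1,2], is that of Newman and Ziff [3]. They add sites one at a time and maintain the clusters with a union/find structure, so that one run covers all $p$ in essentially linear time. Measuring a spanning or wrapping probability to accuracy $\epsilon$ takes of order $\epsilon^{-2}$ runs, and hence time $L^2\epsilon^{-2}$. No method that generates every site can be faster than linear in $N$.

One way around this is to generate only the sites along a cluster boundary [4,5]. On the triangular lattice such a hull walk decides spanning in time $L^{7/4+o(1)}$ [6,7], and bisection on $p$ extends it to the whole curve at logarithmic extra cost. This is the best proved running time that we know of. Deciding whether a configuration spans is known to require inspecting at least $L^{3/2-o(1)}$ sites [7,8].

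Two other ideas are relevant. Moloney and Pruessner [9] represent patches of lattice by their borders, glue them hierarchically, and reuse them in different arrangements. Each lattice is assembled from distinct patches, however, so all $N$ sites must still be generated. In the "pool" or "population dynamics" method [10,11], a recursion for a probability distribution is iterated by resampling a stored population. Its convergence has been analyzed for recursions on trees [12].

In this paper we apply pool resampling to patches of a Euclidean lattice, at every length scale and for all $p$ simultaneously. The lattices so produced are far from independent percolation, since each random number reappears at many sites. Our main result is that they nevertheless give the right answers, and that time $L^{3/2+o(1)}\epsilon^{-2}$ suffices on the triangular lattice. On the square lattice we prove a running time $L^{2-c}\epsilon^{-2}$. This also becomes $L^{3/2+o(1)}\epsilon^{-2}$ if the square lattice has the generally accepted critical exponents.

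Section II presents the algorithm and proves its error bound. Section III applies the bound to the location of the transition and gives a matching lower bound. Section IV contains our conclusions, and Appendix A supplies the percolation estimates we need.

## II. THE ALGORITHM

We treat three models: site and bond percolation on the square lattice, and site percolation on the triangular lattice, drawn as $\mathbb Z^2$ with one diagonal in each face. We take $L=2^\ell\ge4$.

In bond percolation each site carries independent uniform weights in $[0,1]$ for the bonds leading right and up from it. In site percolation each site carries one such weight, and a bond gets the larger of the weights at its ends. In both cases a bond is occupied when its weight is at most $p$. Vacant sites then count as clusters of size one.

Our observables are:

- the probability of spanning the $L\times L$ square from left to right;
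- with periodic boundary conditions, the probabilities of wrapping around a specified axis, either axis, or both;
- with periodic boundary conditions, the means of $\max_c |c|/N$ and $\sum_c|c|^2/N^2$, where $|c|$ is the size of cluster $c$.

All of these are continuous and nondecreasing in $p$. The probability of wrapping around exactly one axis is obtained by subtraction.

### A. Gluing blocks

A *block* of level $k$ is a square of $b\times b$ sites, $b=2^k$, together with its weights and a list of $b$ *marked* sites. The marks are used to sample cluster sizes. Boundary sites and marked sites are called *terminals*.

We store only the marks, the weights carried by boundary sites, and a *skeleton*. This is a weighted tree on the terminals such that, for every $p$, two terminals are connected within the block exactly when they are connected by skeleton edges of weight at most $p$. Similar reductions of spanning trees appear in Ref. [13]. The record has size $O(b)$.

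Four blocks of side $b/2$ are glued into one of side $b$ as follows.

1. Concatenate their lists of marks, and keep the marks in a uniformly random $b$ of the $2b$ positions.
2. Sort by weight the edges of the four skeletons and the lattice bonds that run between the four blocks.
3. Process these edges in order by union/find. Each component that contains terminals of the new block keeps one of them as its representative.
4. Whenever an edge merges two components that both have representatives, join the representatives in the new skeleton by an edge of the same weight.

By induction on the edges processed, the new skeleton connects precisely those terminals that share a component. It therefore has the required property. Gluing takes time $O(b\log b)$.

A block of side $L$ is measured by one more sorted pass through its skeleton, adding the periodic bonds where required. A path inside the square has displacement equal to the difference of its endpoints, so wrapping can be detected by the displacement method of Refs. [3,14]. For cluster sizes we replace $|c|/N$ by the fraction $m_c$ of the $L$ marks that lie in $c$. This gives each observable, for all $p$, as a step function with $O(L)$ steps.

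### B. Pools of blocks

If each block is used once, gluing saves no time. The saving comes from reuse. Fix a multiple $K$ of $L$ and put $K_k=K/2^k$. The complete algorithm is as follows.

1. Let pool 0 consist of $K$ independent single sites, each marked.
2. For $k=1,\dots,\ell$, build pool $k$ of $K_k$ blocks. Each is glued from four blocks drawn independently and uniformly, with replacement, from pool $k-1$.
3. Measure the blocks of pool $\ell$ and output the average curve $\widehat Q(p)$.

The reason to expect this to work is as follows. The sampling error in pool $k$ is of order $K_k^{-1/2}$. It should be amplified by the number of blocks whose contents can decide the outcome, which is about $(L/b)^{3/4}$, rather than by the total number $(L/b)^2$. The difficulty is that this count is known only for true percolation. The pools need not have its symmetries or obey its correlation inequalities.

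### C. Performance of the algorithm

We count drawing a random number and comparing two weights as unit operations. Each pool takes memory $O(K)$ and time $O(K\log L)$, and merging the final step functions takes time $O(K\log K)$. The total time is therefore $O(K\log^2K)$.

To state the error bound, color black all points within distance $\frac1{10}$ of a site or an occupied bond, and color the rest of the plane white. The colors are separated by disjoint curves, the *hulls*. From here on distances are in the maximum norm and radii are rounded to integers.

Let $\Lambda(x,r)$ be the square of radius $r$ about the site $x$. Let $X(x;r,R)$ be the number of hull arcs that cross the annulus between $\Lambda(x,r)$ and the boundary of $\Lambda(x,R)$. This number is even. We use the following *arm bounds*: for some $\frac12\le y<1$ and $C_0\ge1$,

$$
P_p[X(x;r,R)\ge2]\le C_0(r/R)^{1-y},\qquad
P_p[X(x;r,R)\ge4]\le C_0(r/R)^{2-y} \tag{1}
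$$

for all $p$ and all $1\le r<R$. Appendix A shows that (1) holds with some $y<1$ in all three models, and with every $y>\frac34$ on the triangular lattice.

**Theorem.** *Let $y$ be as in (1) and let $\theta>y$. There is a constant $C$, independent of $L$, $K$ and $\gamma\in(0,1)$, such that with probability at least $1-\gamma$,*

$$
\sup_{0\le p\le1}|\widehat Q(p)-Q(p)|\le C L^{\theta}\sqrt{\frac{\log(K/\gamma)}{K}} \tag{2}
$$

*for the spanning and wrapping probabilities. The same holds for the two cluster-size observables with $3L^{-1/2}$ added on the right.*

Thus accuracy $\epsilon$ costs time $L^{2\theta}\epsilon^{-2}$, up to logarithms. For cluster sizes we need $\epsilon\ge6L^{-1/2}$, which for large $L$ includes the whole range where this time is sublinear. The estimator is in general biased, and (2) includes the bias. Table I compares the methods.

| algorithm | time |
|---|---|
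| Newman–Ziff | $L^2\epsilon^{-2}$ |
| hull walk with bisection | $L^{7/4}\epsilon^{-2}$ |
| pools of blocks | $L^{3/2}\epsilon^{-2}$ |
| lower bound of Sec. III B | $L^{3/2}\epsilon^{-2}$ |

*Table I. Time to obtain the spanning probability on the triangular lattice for all $p$ to accuracy $\epsilon$, omitting logarithms and factors $L^{o(1)}$.*

The proof has two parts. In Sec. II D we show that, as long as the pools obey bounds like (1), the observables are insensitive to individual blocks, and so are the arm events themselves. In Sec. II E we use this to show that the bounds never have the opportunity to fail. Arguments of this self-consistent kind go back to Kesten's work on near-critical percolation [15].

### D. Sensitivity to individual blocks

Fix $p$, and fix $z$ with $y<z<\min(\theta,1)$. The letter $C$ denotes constants that may change from line to line and depend only on the model, $C_0$, $y$, $z$ and $\theta$.

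#### 1. Preliminaries

**Marks.** A given mark survives one level with probability $\frac12$, and two given marks both survive with probability at most $\frac14$. Suppose a true percolation configuration is assembled by gluing. Given the weights, $m_c$ then has mean $|c|/N$ and variance at most $|c|/L^3$. Summing over clusters gives

$$
E\max_c\bigl|m_c-|c|/N\bigr|\le L^{-1/2}.
$$

Using marks therefore shifts the mean of either cluster-size observable by at most $2L^{-1/2}$. Counting vacant sites as clusters shifts it by at most $1/N$. This accounts for the extra term in the theorem, and from now on $Q$ refers to the marked observables.

**Smoothing.** For $q\ge1$ we replace the maximum by

$$
\Phi_q(m)=\frac1q\log\Bigl[1+\sum_c(e^{qm_c}-1)\Bigr].
$$

Since $e^{t}-1\le te^t$ and $\sum_cm_c=1$,

$$
0\le\Phi_q(m)-\max_cm_c\le q^{-1}\log(1+q). \tag{3}
$$

For every other observable we set $q=1$. Both $\Phi_q$ and $\sum_cm_c^2$ take values in $[0,1]$ and ignore zero coordinates. Their first partial derivatives are bounded by 2 and their second partial derivatives by $2q$.

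**Good laws.** Let $\mu$ be any probability law on blocks of side $b$, and put $n=L/b$. We write $P_\mu$ and $E_\mu$ for the model in which the plane, or the torus where appropriate, is tiled by independent blocks of law $\mu$.

Let $x_i$ be the lower left site of block $i$. This block affects the coloring only in the interior of $\Lambda(x_i,2b)$. Regions at distance at least $3b$ depend on disjoint sets of blocks.

Choose an integer $\lambda\ge4$ so large that

$$
2C_0\lambda^{-(a-y)}\le(8\lambda)^{-(a-z)}\qquad(a=1,2),
$$

and set $\kappa=\lambda^{-2}$. The *test events* are $\{X(x;r,\lambda r)\ge2a\}$, for $a=1,2$, sites $x$, and integers $r\ge1$ with $\lambda r\le L/2$. By periodicity we need consider at most $2L^3$ of them. We call $\mu$ *good* if each has $P_\mu$-probability within $\kappa$ of its true probability.

For good $\mu$, a test event has probability at most $(8\lambda)^{-(a-z)}$. Arcs that cross an annulus with radii $r\ge b$ and $R$ also cross each annulus with radii $(8\lambda)^jr$ and $\lambda(8\lambda)^jr$ contained in it. These annuli are independent. Multiplying their probabilities gives

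$$
P_\mu[X(x;r,R)\ge2a]\le C(r/R)^{a-z}\qquad(a=1,2;\ b\le r<R\le L/2). \tag{4}
$$

**Differences.** Let $f$ be the indicator of a spanning, wrapping or test event, or one of the functions $\Phi_q(m)$ and $\sum_c m_c^2$. In the last two cases we average over the choices of marks at higher levels, so that $f$ is a function of the blocks of side $b$.

With the other blocks fixed, let $\Delta_i$ be the largest change in $f$ obtainable by changing block $i$. Let $\Delta_{ij}$ be the largest value of

$$
|f(A,B)-f(A',B)-f(A,B')+f(A',B')|
$$

over contents $A,A'$ of block $i$ and $B,B'$ of block $j$. We will prove that, for every good $\mu$,

$$
\sum_iE_\mu\Delta_i\le D,\qquad \sum_{i\ne j}E_\mu\Delta_{ij}\le qD^2,\qquad D=Cn^z\log(2n). \tag{5}
$$

**Shielding.** Suppose $X(x;r,R)\le2$. The hull arcs inside $\Lambda(x,R)$ pair up points on its boundary. At most two of these points lead to $\Lambda(x,r)$, and if there are two they must be paired with each other. The pairing is therefore unaffected by changes in the interior of $\Lambda(x,r)$. Since the pairing determines which boundary sites of $\Lambda(x,R)$ are connected within it, those connections are also unaffected.

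#### 2. Spanning and test events

Here $f$ is defined on a square or a square annulus, of diameter $M\le L$. Let $s(x)$ be the distance from $x$ to the boundary of this domain and $t(x)$ the distance to its nearest corner, both capped at $M/8$. Then $s\le t$. We claim that $f$ is unaffected by changes in the interior of $\Lambda(x,r)$ if either

(a) $X(x;r,R)\le2$ for some $R$ with $r<R<s(x)$, or

(b) $X(x;r,R)=0$ for some $R$ with $r<R<t(x)$.

Case (a) follows from shielding. In case (b), an arc crossing a test annulus is too large to fit in $\Lambda(x,R)$, so it cannot visit $\Lambda(x,r)$.

For spanning in case (b), the annulus around $x$ contains a circuit of one color, and $\Lambda(x,R)$ meets at most one side of the domain. A black horizontal crossing exists exactly when a white vertical one does not. Exchanging colors if necessary, we may thus assume that only the left side can be met.

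A white circuit keeps black crossings out of $\Lambda(x,r)$. If the circuit is black, take a crossing that enters $\Lambda(x,r)$ and follow it from the right until it meets the circuit. Continue along the circuit until reaching the left side, or, if the circuit misses that side, until reaching the crossing's last intersection with it. This produces a crossing that avoids the interior of $\Lambda(x,r)$, and proves the claim.

Put $s_i=\max(1,s(x_i)/b)$, $t_i=\max(1,t(x_i)/b)$, and

$$
w_i(u)=\min(u,s_i)\,\min(u,t_i)^{1-z}.
$$

Changing $u$ by a constant factor changes $w_i(u)$ by at most a constant factor.

For $2\le u\le v\le\infty$, let $H_i(u,v)$ be the event that neither (a) nor (b) holds with $x=x_i$, $r=ub$ and $R\le vb$. Between radii $ub$ and $vb$, this requires four arcs on scales below $s(x_i)$ and two arcs on scales between $s(x_i)$ and $t(x_i)$. We apply (4) to these two ranges, leaving a constant-factor gap between them for independence, and obtain

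$$
P_\mu[H_i(u,v)]\le Cw_i(u)/w_i(v).
$$

Since $\Delta_i\ne0$ implies $H_i(2,\infty)$, we have $E_\mu\Delta_i\le C/w_i(\infty)$.

Now let $u=|x_i-x_j|/b$. If $u\ge16$ and $\Delta_{ij}\neq0$, then $H_i(2,u/4)$, $H_j(2,u/4)$ and $H_i(2u,\infty)$ all occur. Otherwise $f$ would be independent of one block whatever the contents of the other. The three events are independent, so

$$
E_\mu\Delta_{ij}\le \frac{C}{w_i(u)w_j(u)}\,\frac{w_i(u)}{w_i(\infty)}=\frac{C}{w_i(\infty)\,w_j(u)}. \tag{6}
$$

For $u<16$ the same bound follows from $H_i(32,\infty)$ alone.

It remains to sum. The blocks that affect $f$ lie in an array of side $Cn'$, where $n'=\max(1,M/b)\le n$. We have

$$
\frac1{w_j(u)}\le(u^{-1}+s_j^{-1})(u^{z-1}+t_j^{z-1})
\le 2u^{z-2}+t_j^{z-2}+s_j^{-1}(u^{z-1}+t_j^{z-1}).
$$

The first two terms on the right sum over $j\ne i$ to at most $Cn'^z$. For the last, treat each side of the domain separately and sum first along rows parallel to it. The bracket contributes at most $Cn'^z$ per row, and the inverse distances of the rows from that side sum to at most $C\log(2n')$. Terms where a cap applies add at most $Cn'^z$.

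Hence $\sum_{j\ne i}1/w_j(u)\le Cn^z\log(2n)$. Since $w_j$ is nondecreasing, $\sum_j1/w_j(\infty)$ obeys the same bound. With (6), this proves (5).

#### 3. Wrapping and cluster sizes

We may assume $n\ge16$, since otherwise (5) is trivial. Then (4) applies on the torus for $R\le L/4$.

Let $\rho(x,r)$ be the smallest $R\in\{2r,4r,\dots\}$ with $R\le L/4$ and $X(x;r,R)\le2$. If there is none, set $\rho=L$. For $b\le r\le R$, Eq. (4) and a geometric sum give

$$
P_\mu[\rho>R]\le C(r/R)^{2-z},\qquad E_\mu[\rho^2;\ \rho\le R]\le Cr^{2-z}R^z. \tag{7}
$$

In particular $E_\mu\rho^2/L^2\le C(r/L)^{2-z}$. Write $\rho_i=\rho(x_i,2b)$ and again $u=|x_i-x_j|/b$. We need two facts.

(i) Changing blocks that affect only the interior of $\Lambda(x,r)$ changes $f$ by at most $C\rho(x,r)^2/L^2$.

(ii) If $u\ge16$ and $\rho_i,\rho_j\le ub/4$, then $\Delta_{ij}\le Cq\rho_i^2\rho_j^2/L^4$.

Fact (i) is trivial when $\rho=L$. In the remaining cases shielding applies. For wrapping, any closed path can then be rerouted inside the shielding square without changing its winding numbers, so the differences vanish.

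For cluster sizes, first fix the list positions that survive at all higher levels. Let $g(S)$ be the fraction of surviving marks in a set $S$ of blocks. It does not depend on the contents of the blocks, and the survival probabilities above give

$$
Eg(S)=|S|/n^2,\qquad E[g(S)g(S')]\le|S||S'|/n^4 \tag{8}
$$

for disjoint $S,S'$. By shielding, the partition into clusters of the sites not interior to $\Lambda(x,\rho)$ is unchanged. So $m$ changes by at most $2g(S)$ in the $\ell^1$ norm, where $S$ consists of the $O(\rho^2/b^2)$ blocks meeting that square. The bound on first derivatives and (8) give (i).

In (ii), the partition of the sites interior to neither square is independent of both blocks. A mark inside the first square either connects within that square to a boundary site, or belongs to a cluster confined to the square. Neither the alternative nor the cluster it is assigned to depends on block $j$. The same holds with the two squares exchanged.

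Giving confined clusters their own coordinates, we can therefore write

$$
m=m^0+v(A)+v'(B),\qquad \|v\|_1\le g(S),\quad \|v'\|_1\le g(S'),
$$

where $A,B$ are the contents of blocks $i,j$, and $S,S'$ are the disjoint sets of blocks meeting the two squares. The bound on second derivatives makes the mixed difference at most $8q\,g(S)g(S')$. Averaging with (8) gives (ii).

By (i) and (7), $E_\mu\Delta_i\le Cn^{z-2}$. Summing over the $n^2$ blocks proves the first part of (5).

For a pair with $u\ge16$, we distinguish whether both, one or neither of $\rho_i,\rho_j$ is at most $ub/4$. If both are, we use (ii). If one is, we use (i) for that block. If neither is, we use (i) for $\Lambda(x_i,2ub)$, which contains both blocks. The two squares of radius $ub/4$ and the exterior of $\Lambda(x_i,2ub)$ are independent, so (7) gives

$$
E_\mu\Delta_{ij}\le C\Bigl[q\Bigl(\frac{u^z}{n^2}\Bigr)^2+\frac{u^z}{n^2}\,u^{z-2}+u^{2z-4}\Bigl(\frac un\Bigr)^{2-z}\Bigr]\le Cq\,(un)^{z-2},
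$$

where we used $u\le n$. For $u<16$ the same bound follows from (i) applied to $\Lambda(x_i,32b)$. The sum over pairs is at most $Cqn^{2z}$. This completes the proof of (5).

### E. Accumulation of errors

For the analysis we regard each stored record as standing for the full block from which it derives. Let $\mu_0$ be the true law of a single site. For $k\ge1$, let $\mu_k$ be the law of a block glued from four random members of pool $k-1$, conditional on that pool. The members $B_1,\dots,B_{K_k}$ of pool $k$ are then independent samples from $\mu_k$. Let $\pi_k$ be their empirical law.

Write $F(\mu)=E_\mu f$. Tiling with independent blocks from $\mu_k$ is the same as tiling with independent blocks from $\pi_{k-1}$, so

$$
F(\mu_k)=F(\pi_{k-1}).
$$

Moreover $F(\mu_0)$ is the true mean of $f$, and $F(\pi_\ell)$ is its average over the last pool. All the error thus arises in the passages from $\mu_k$ to $\pi_k$.

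We make each passage one block at a time. During step $j$ of level $k$ the law is

$$
\mu(\tau)=\mu_k+\frac1{K_k}\sum_{i<j}(\delta_{B_i}-\mu_k)+\frac{\tau}{K_k}(\delta_{B_j}-\mu_k),\qquad0\le\tau\le1,
$$

where $\delta_B$ is the point mass at $B$. This is a probability law, and $F(\mu(\tau))$ is a polynomial in $\tau$. Each differentiation replaces the law of one block by $(\delta_{B_j}-\mu_k)/K_k$. Whenever $\mu(\tau)$ is good, (5) therefore gives

$$
\Bigl|\frac{dF}{d\tau}\Bigr|\le\frac{D_k}{K_k},\qquad
\Bigl|\frac{d^2F}{d\tau^2}\Bigr|\le\frac{qD_k^2}{K_k^2}, \tag{9}
$$

where $D_k\ge1$ is the value of $D$ at $n=L/2^k$. The derivative at $\tau=0$ is linear in $\delta_{B_j}-\mu_k$, so it has mean zero given all earlier blocks.

Define $\sigma^2=\sum_kD_k^2/K_k$. Because $z>\frac12$,

$$
\frac1K\le\sigma^2\le\frac{CL^{2z}\log^2(2L)}{K}\sum_{k\ge0}2^{k(1-2z)}\le\frac{CL^{2\theta}}K. \tag{10}
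$$

Let $h=C\sqrt{\log(K/\gamma)}\ge1$, with $C$ large, and take $q=h/\sigma$ in $\Phi_q$. We may assume $h\sigma\le\kappa/4$. Otherwise the right side of (2) exceeds 1 for a suitable constant, and there is nothing to prove.

Call a law *safe* if all test probabilities are within $\kappa/2$ of their true values. The initial law $\mu_0$ is safe. A step that starts from a safe law remains good throughout. Indeed, for as long as it is good, (9) shows that the test probabilities move at speed at most $D_k/K_k\le\sigma<\kappa/2$.

For each step, let $\xi$ be $dF/d\tau$ at $\tau=0$ if this step and all earlier ones started from safe laws. Otherwise let $\xi=0$. These variables are martingale differences bounded by $D_k/K_k$, and the squares of these bounds sum to $\sigma^2$. By the maximal Azuma–Hoeffding inequality, all their partial sums are at most $h\sigma$ in absolute value, except with probability $2e^{-h^2/2}$.

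Suppose this holds for every observable and every test event. Taylor's theorem and (9) then show that

$$
|F-F(\mu_0)|\le h\sigma+\tfrac12q\sigma^2\le2h\sigma \tag{11}
$$

at the end of each step, up to and including the first step that ends in an unsafe law. But for test events, (11) says that the law is safe, since $2h\sigma\le\kappa/2$. So no step ends in an unsafe law, and (11) holds for the last pool.

Undoing the smoothing costs at most $q^{-1}\log(1+q)$, by (3). Since $q\le h\sqrt K$, this is at most $Ch\sigma$.

Finally we let $p$ vary. For each observable choose at most $K+1$ values of $p$, including 0 and 1, such that $Q$ increases by at most $1/K$ between consecutive values. Including the test events, there are $O(KL^3)=O(K^4)$ martingales to control. Our choice of $h$ makes their total failure probability at most $\gamma$. Both $Q$ and $\widehat Q$ are nondecreasing, so the error at any $p$ exceeds the largest error at the chosen values by at most $1/K$. Together with (10), this proves the theorem. ∎

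## III. APPLICATIONS

In this section $S_L(p)$ is the spanning probability on the triangular lattice. By symmetry $S_L(\frac12)=\frac12$. Kesten's near-critical estimates [15,16] and the four-arm exponent [17] give the known slope bound

$$
S_L'(p)\ge L^{3/4-o(1)}\qquad\text{whenever }\tfrac14\le S_L(p)\le\tfrac34. \tag{12}
$$

### A. Locating the transition in a finite system

Thresholds are commonly estimated by solving $S_L(p)=a$, or its analog for wrapping. Newman and Ziff found that, in computing time $T$, their method gives a statistical error of order $L^{1/4}/\sqrt T$ [3]. Larger systems are therefore statistically less efficient.

Take $a\in[\frac13,\frac23]$, and let $\hat p$ be the point where our estimated curve first reaches $a$. If the error in (2) is $\epsilon<\frac1{12}$, then $|S_L(\hat p)-a|\le\epsilon$. Combining (2) and (12), for every $\eta>0$ we obtain

$$
|\hat p-S_L^{-1}(a)|\le C_\eta\,\frac{L^{\eta}\log^{3/2}T}{\sqrt T}
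$$

with probability at least $0.99$, provided $T\ge L^{3/2+\eta}$ and $L$ is large. The factor $L^{1/4}$ is thus replaced by an arbitrarily small power.

### B. A limit for sampling algorithms

Call an algorithm a *sampling algorithm* if its only access to $p$ is through independent coins that show "occupied" with probability $p$. It may use any other randomness and may reuse the coins in any way. At a single value of $p$, direct simulation, cluster growth and hull walks are all of this type. So is our algorithm, with the weights replaced by coins.

Suppose such an algorithm estimates $S_L(p)$ to within $\epsilon\le\frac1{12}$, with probability at least $\frac34$, for each $p$. Choose $\delta$ so that $S_L(\frac12+\delta)=\frac12+3\epsilon$. By (12), $\delta\le\epsilon L^{-3/4+o(1)}$.

The event that the output is at most $\frac12+\epsilon$ has probability at least $\frac34$ at $p=\frac12$, and at most $\frac14$ at $p=\frac12+\delta$. The relative entropy between the two executions is therefore at least $\frac12\log3$. By the chain rule it equals $-\frac12\log(1-4\delta^2)$ times the mean number $T$ of coins used at $p=\frac12$. Hence

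$$
T\ge L^{3/2-o(1)}\epsilon^{-2}.
$$

This is the familiar information bound, closely related to Refs. [8,18]. Our theorem shows that it is attained, in total running time and for all $p$ simultaneously. The bound does not apply to methods that make other use of the numerical value of $p$, such as exact enumeration.

## IV. CONCLUSIONS

We have shown that the main macroscopic observables of planar percolation can be estimated over the whole range of $p$ in time and memory that grow as a power of $N$ strictly less than one. On the triangular lattice the power is $\frac34+o(1)$. This improves on both the Newman–Ziff algorithm and hull walks, and for spanning it is optimal among sampling algorithms.

The result has limits. On the square lattice sublinearity is proved, but the value $\frac34$ requires (1) for every $y>\frac34$, which we have not proved there. The algorithm estimates averages and does not produce exact samples. Its errors are additive, so it does not resolve very small quantities such as the largest subcritical cluster. We have not implemented it, and make no claim about the size at which it overtakes existing programs. Gluing works in any dimension, but our proof uses planarity, and the performance in three dimensions remains open.

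## APPENDIX A: ARM BOUNDS

Up to bounded changes in the radii, $X\ge2a$ is the standard event that $2a$ alternating occupied and vacant arms cross the annulus. Small radii can be absorbed in the constants.

**Triangular lattice.** At $p_c$ the two-arm and four-arm probabilities are at most $C_\eta(r/R)^{1/4-\eta}$ and $C_\eta(r/R)^{5/4-\eta}$, for every $\eta>0$ [16,17]. For $R$ below the characteristic length $\xi(p)$, they are within constant factors of their critical values (Ref. [16], Theorem 27).

For $r\ge\xi(p)$ and $R\ge2r$, an arm of the subcritical color has probability at most $Ce^{-cR/\xi(p)}\le C'(r/R)^2$ (Ref. [16], Lemma 39). In the remaining case we split the annulus at $\xi(p)$ and use independence. This gives (1) for every $y\in(\frac34,1)$.

**Square lattice.** For critical bond percolation the four-arm bound is due to Garban [19]. Van den Berg and Nolin [20] treat critical site percolation with a fixed inner radius. We adapt their arguments to cover all $r$ and $p$.

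We use two standard consequences of Russo–Seymour–Welsh theory and the finite-size criterion [21]. They hold with constants $\delta,c>0$ independent of $p$ and $r$.

1. For each $p$, one of the colors crosses each annulus with radii $r,2r$ with probability at most $1-\delta$.
2. For each $p$ and $r$, either each color has a circuit in this annulus with probability at least $\delta$, or $P_p[X(x;r,R)\ge2]\le Ce^{-cR/r}$ for all $R>r$.

The first gives $P_p[X(x;r,R)\ge2]\le C(r/R)^\alpha$ for some $0<\alpha\le1$. With the van den Berg–Kesten inequality it also gives $E_pX(0;R,2R)^2\le C$. By the second, we may assume that both circuits have probability at least $\delta$. We may also take $R\ge100r$.

Place points $x_j$ on a grid of spacing $10r$ in $\Lambda(0,R/2)$. Consider the black components of $\Lambda(0,2R)$ that touch its boundary. Let $Z$ be the number that meet $\Lambda(0,R)$, or 1 if there are none, so that $EZ^2\le C$. Let $T_j$ be the event that at least two of them meet $\Lambda(x_j,r)$. Let $O_j$ be the event of a black circuit about $x_j$ between radii $r$ and $2r$. It depends only on the set $U_j$ of sites or bonds in $\Lambda(x_j,4r)$.

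By the Harris inequality and Strassen's theorem, a configuration conditioned on $O_j$ can be obtained from an unconditioned one by occupying extra elements of $U_j$. This cannot increase $Z$, and on $T_j$ the circuit merges two of the components counted. Writing $\zeta_j=P(O_j)-1_{O_j}$, we get

$$
E[Z\zeta_j]=P(O_j)\,\bigl(EZ-E[Z\mid O_j]\bigr)\ge\delta P(T_j).
$$

Now trace all hull arcs that start on the boundary of $\Lambda(0,2R)$, revealing the whole of $U_j$ whenever one of its elements is needed. This determines $Z$. If no arc meets $\Lambda(0,R)$ then $Z=1$, and otherwise the components counted are those bordering the arcs that do.

Let $Y_j$ indicate that $U_j$ is revealed. The two-arm bound gives $EY_j\le C(r/R)^\alpha$. Unrevealed sets keep their original law, so $E[Z\zeta_j]=E[Z\zeta_jY_j]$. The revealed $\zeta_j$, taken in order of discovery, are martingale differences bounded by 1. The Cauchy–Schwarz inequality therefore gives

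$$
\delta\sum_jP(T_j)\le(EZ^2)^{1/2}\Bigl(\sum_jEY_j\Bigr)^{1/2}\le C(R/r)^{1-\alpha/2}.
$$

The same holds with the colors exchanged.

If $X(x_j;r,3R)\ge4$, then two disjoint hull arcs with ends on the boundary of $\Lambda(0,2R)$ visit $\Lambda(x_j,r)$. They border at least three distinct components, two of which have the same color. So $T_j$ or its white counterpart occurs. There are of order $(R/r)^2$ points $x_j$, and translation invariance gives

$$
P_p[X(x;r,3R)\ge4]\le C(r/R)^{1+\alpha/2}.
$$

Thus (1) holds with $y=1-\alpha/2<1$.
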